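# A short proof of the convergence rate for the spline estimator of Toeplitz covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klockmann and Krivobokova estimate a Toeplitz covariance matrix by smoothing the logarithms of binned, squared cosine coefficients with a periodic spline. A short, self-contained proof of the risk bound for this estimator is given. It needs neither approximate diagonalization nor Gaussian coupling. Jensen's inequality locates the mean of the transformed data, and one Gaussian moment inequality controls their fluctuations. Two parts of the original theorem are false as stated: the bound for the precision matrix, and the rate when the spectral density is smooth and the sample size is large relative to the number of bins. Both are corrected, and the corrections are shown to be necessary.

## 1 Introduction

The covariance matrix of a stationary time series is a Toeplitz matrix, and it is determined by the spectral density. Given $n$ independent Gaussian series of length $p$, a uniformly accurate estimator of this density yields a covariance estimator that is accurate in the spectral norm.

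For spectral densities of Hölder smoothness $\beta$, Cai et al. (2013) identified $\{\log(np)/(np)\}^{2\beta/(2\beta+1)}$ as the minimax rate of the squared error and attained it by tapering. Romero and Speckbacher (2021) obtained this rate for the multitaper estimator when $\beta=2$ and $n=1$. Both estimators are quadratic in the data. Smoothing on the logarithmic scale, as in Wahba (1980) and Riedel and Sidorenko (1996), guarantees positivity but loses this quadratic structure.

The closest work is Klockmann and Krivobokova (2024), henceforth KK; statements and numbering refer to its arXiv text. Their Theorem 1 asserts the minimax rate for a spline estimator on the logarithmic scale. The proof expands every entry of the covariance matrix in the cosine basis. It then couples each bin with a Gaussian variable, following Brown et al. (2010) and Cai and Zhou (2010), bounds the covariances of the coupled variables, and truncates the coupling errors. The spline is handled by the kernel theory of Schwarz and Krivobokova (2016). Nadin et al. (2026) build on the same decomposition for a two-sample test.

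In this work these steps are replaced by three short arguments.

- The mean of a log-transformed bin lies between an average of $\log f$ and the logarithm of the same average of $f$. This double use of Jensen's inequality is in the spirit of Berezin (1972) and Lieb (1973). It involves only diagonal entries of the transformed covariance matrix.
- A weighted sum of log-transformed bins is a function of one Gaussian vector with bounded covariance. The rotation argument of Maurey and Pisier (Pisier, 1986) bounds its moments, whatever the dependence between the bins.
- All required properties of the spline follow from one stability inequality. It comes from comparison with a Green's function, an idea used by Silverman (1984), Nychka (1995) and Eggermont and LaRiccia (2006).

Each argument is proved in full below, and no lemma of KK is used.

The theorem of KK cannot be proved exactly as printed. Their precision matrix estimator is Toeplitz, and no Toeplitz estimator is consistent for $\Sigma^{-1}$. Moreover, their design points miss the bin centres, which adds a term to the risk. The stated bounds for the spectral density and the covariance matrix are proved here in every regime in which they are true, including all fixed $n$. They hold throughout the stated range once the design points are centred. The bound for $\Sigma^{-1}$ holds for the inverse of the covariance estimator.

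Section 2 fixes the model and Section 3 describes the estimator. Section 4 states the results and compares them with those of KK. The proofs are in the appendices.

## 2 Set up and Diagonal Entries of Toeplitz Matrices

For a bounded, even, $2\pi$-periodic function $g$, let $\Sigma(g)$ be the $p\times p$ matrix with entries $\pi^{-1}\int_0^\pi g(x)\cos\{(i-j)x\}\,dx$. For $v\in\mathbb R^p$,

$$
v^\top\Sigma(g)v=\int_0^\pi g(x)P_v(x)\,dx,\qquad P_v(x)=\frac1\pi\Big|\sum_{l=1}^p v_le^{\mathrm i(l-1)x}\Big|^2,\qquad \int_0^\pi P_v=|v|^2. \tag{1}
$$

Here $|\cdot|$ is the Euclidean norm. Thus $g\mapsto\Sigma(g)$ preserves order, and the spectral norm satisfies $\|\Sigma(g)\|\le\|g\|_\infty$.

Write $\beta=\gamma+\alpha$ with $\gamma\in\mathbb N\cup\{0\}$ and $0<\alpha\le1$. Fix $0<\delta<M_0$ and $M_1>0$. The class $\mathcal F_\beta$ consists of the even, $2\pi$-periodic functions $f$ with

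$$
\delta\le f\le M_0,\qquad |f^{(\gamma)}(x)-f^{(\gamma)}(y)|\le M_1|x-y|^\alpha .
$$

By periodicity, each of $f',\dots,f^{(\gamma)}$ has a zero, so downward induction bounds them uniformly over the class. By the chain rule, $\log f$ also has uniformly bounded derivatives up to order $\gamma$, and the last of these is uniformly $\alpha$-Hölder.

The data are independent vectors $Y_1,\dots,Y_n\sim\mathcal N_p(0,\Sigma)$, where $\Sigma=\Sigma(f)$ and $f\in\mathcal F_\beta$. Let $D$ be the orthogonal matrix of the discrete cosine transform I,

$$
D_{lj}=\Big(\frac2{p-1}\Big)^{1/2}a_la_j\cos\{(l-1)\theta_j\},\qquad \theta_j=\pi\,\frac{j-1}{p-1},
$$

where $a_1=a_p=2^{-1/2}$ and $a_l=1$ otherwise. Its columns are denoted by $D_j$. Apart from orthogonality, only the following property of $D$ is needed.

**Lemma 1.** *Let $g$ be even and $2\pi$-periodic, with $|g(x)-g(y)|\le M|x-y|^b$ for some $0<b\le1$. Then, with an absolute constant $C$,*

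$$
|D_j^\top\Sigma(g)D_j-g(\theta_j)|\le CM(p^{-1}\log p)^b\qquad(j=1,\dots,p).
$$

## 3 Methodology

The estimator depends on a number of bins $T$, a penalty order $q\in\mathbb N$ and a bandwidth $h>0$. It is computed as follows.

1. **Binning.** For $k=1,\dots,T$, put
$$
J_k=\{j:(k-1)p/T<j\le kp/T\},\qquad m_k=n|J_k|,\qquad Q_k=\sum_{i=1}^n\sum_{j\in J_k}(D_j^\top Y_i)^2 .
$$
The centre of the $k$th bin is $\omega_k=\pi(k-1/2)/T$.

2. **Logarithmic transform.** Put $Z_k=\log Q_k-\kappa_k$, where $\kappa_k=E\log\chi^2_{m_k}=\log2+\psi(m_k/2)$ and $\psi$ is the digamma function.

3. **Design.** Place $Z_k$ at $t_k$, where
$$
t_k=\pi\,\frac{k-1}{T-1}\quad\text{(original design)}\qquad\text{or}\qquad t_k=\omega_k\quad\text{(centred design)}.
$$
In both cases the points $\pm t_k+2\pi\mathbb Z$ form an equispaced grid with mesh $\tau\asymp1/T$. Let $\nu$ be the measure that gives mass $\tau$ to each grid point. A vector $y\in\mathbb R^T$ is regarded as an even, periodic function on this grid.

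4. **Smoothing.** Let $Sy$ be the $2\pi$-periodic function $s$ that minimizes
$$
\int_{[-\pi,\pi)}(y-s)^2\,d\nu+h^{2q}\int_{-\pi}^{\pi}\{s^{(q)}(x)\}^2\,dx. \tag{2}
$$

5. **Estimators.** Put $\hat f=\exp(SZ)$, $\widehat\Sigma=\Sigma(\hat f)$ and $\widehat\Omega=\Sigma(1/\hat f)$.

KK treat $p/T$ as an integer, so that all $m_k$ equal $m=np/T$. They smooth $2^{-1/2}\log(Q_k/m)$ on the original design and then apply $y\mapsto(m/2)\exp\{2^{1/2}y-\psi(m/2)\}$. Since $S$ is linear and preserves constants, their estimator is exactly the $\hat f$ above. Their period is $1$, so their bandwidth is $h/(2\pi)$. When $p/T$ is not an integer, step 1 rounds the bin boundaries instead of discarding frequencies.

## 4 Theoretical Properties

Define the target rate and the largest of four losses by

$$
\mathcal R=\frac{\log(np)}{nph}+h^{2\beta},
$$

$$
L=\max\Big\{\|\hat f-f\|_\infty,\ \|\widehat\Sigma-\Sigma\|,\ \|\widehat\Sigma^{-1}-\Sigma^{-1}\|,\ \|\widehat\Omega-\Sigma(1/f)\|\Big\}.
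$$

**Theorem 1.** *Fix $\beta>0$, an integer $q\ge\beta/2$ and $\upsilon\in[1/2,1)$. Let $p\to\infty$, $n=O(p)$, $T=\lfloor p^\upsilon\rfloor$, $h\to0$ and $hT\to\infty$. Then $\|\widehat\Sigma-\Sigma\|\le\|\hat f-f\|_\infty$, and*

$$
\sup_{f\in\mathcal F_\beta}E_fL^2=
\begin{cases}
O(\mathcal R+T^{-2})&\text{for the original design},\\
O(\mathcal R)&\text{for the centred design}.
\end{cases}
$$

*If also $n=O(p^{\min\{1,\beta\}})$ and $\upsilon>1-\min\{1,\beta\}/3$, then the bandwidth $h\asymp\{\log(np)/(np)\}^{1/(2\beta+1)}$ is admissible and gives $\mathcal R\asymp\{\log(np)/(np)\}^{2\beta/(2\beta+1)}$.*

KK assume $q=\max\{1,\gamma\}$, $\upsilon\in(1-\min\{1,\beta\}/3,1)$ and $p^{\min\{1,\beta\}}/n\to c\in(0,\infty]$. These conditions imply the ones above. Under them, KK assert the bound $O(\mathcal R)$ for the mean squares of $\|\hat f-f\|_\infty$, $\|\widehat\Sigma-\Sigma\|$ and $\|\widehat\Omega-\Sigma^{-1}\|$, with the original design.

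For every $h$,

$$
\mathcal R\ge\{\log(np)/(np)\}^{2\beta/(2\beta+1)}. \tag{3}
$$

Hence, in the range of KK, the term $T^{-2}$ can be dropped in each of the following cases:

- $\beta\le1$, because $hT\to\infty$;
- $n=O(p^{1/3})$, which includes a single time series and any fixed $n$;
- $\upsilon\ge2\beta/(2\beta+1)$.

The next result shows that the remaining differences from the statement of KK cannot be removed.

**Proposition 1.**

*(i) There are $f\in\mathcal F_\beta$ and $c>0$ such that $\|A-\Sigma(f)^{-1}\|\ge c$ for all $p\ge3$ and all $p\times p$ Toeplitz matrices $A$.*

*(ii) Under the assumptions of Theorem 1, suppose that the original design is used and $T^2\mathcal R\to0$. Then $\liminf T^2E_f\|\widehat\Sigma-\Sigma\|^2>0$ for some $f\in\mathcal F_\beta$.*

By (i), $\widehat\Omega$ is inconsistent for $\Sigma^{-1}$. The argument of KK uses $\|1/\hat f-1/f\|_\infty$, which bounds the distance from $\widehat\Omega$ to $\Sigma(1/f)$, a different matrix. Theorem 1 gives that bound. It also gives the same rate for $\Sigma^{-1}$ itself through $\widehat\Sigma^{-1}$; inverting the covariance estimator is the route taken by Cai et al. (2013).

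By (ii), applied along subsequences, the bounds of KK for $\hat f$ and $\widehat\Sigma$ hold *if and only if* $T^{-2}=O(\mathcal R)$. This condition can fail within their range. For example, take $\beta=2$, $\upsilon=7/10$ and $n=p=l^{10}$ with integers $l\to\infty$, so that $T$ divides $p$. The asserted optimal rate is $p^{-8/5}(\log p)^{4/5}$, while the risk is at least of order $p^{-7/5}$. The cause is the offset $\omega_k-t_k$, which is of order $1/T$ and is missing from the deterministic error in Lemma 4 of KK.

## A Appendix

Throughout, $p$ is sufficiently large. Constants $c,C,C_1$ and those in $O(\cdot)$ terms do not depend on $n,p,h,k$ or on $f\in\mathcal F_\beta$.

### A.1 Proof of Lemma 1

This is the usual estimate for Fejér-type kernels. Let $d(t)$ be the distance from $t$ to $2\pi\mathbb Z$. Summing a geometric series gives

$$
\Big|\sum_{l=1}^pa_le^{\mathrm i(l-1)t}\Big|\le\min\{p,\,2\pi/d(t)\}.
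$$

For $x\in[0,\pi]$ we have $d(x\pm\theta_j)\ge|x-\theta_j|$. Writing the cosine in $D_j$ as a sum of two exponentials, we get

$$
P_{D_j}(x)\le C\min\{p,\,p^{-1}(x-\theta_j)^{-2}\},\qquad\text{so}\qquad\int_0^\pi|x-\theta_j|P_{D_j}(x)\,dx\le Cp^{-1}\log p .
$$

Since $P_{D_j}$ is a probability density on $[0,\pi]$, the claim follows from (1) and the concavity of $t\mapsto t^b$. ∎

### A.2 Periodic Smoothing Splines

The functional (2) is strictly convex and coercive on the periodic Sobolev space of order $q$. Its minimizer $s=Sy$ satisfies the Euler equation

$$
s\,\nu+(-1)^qh^{2q}s^{(2q)}=y\,\nu \tag{A.1}
$$

in the sense of distributions. Thus $s$ is a periodic spline of degree $2q-1$ with knots on the grid, and it also minimizes (2) over such splines, as in KK. By uniqueness, $s$ is even. Write $Sy(x)=\sum_{k=1}^Tw_k(x)y_k$. For a function $g$, let $Sg$ denote the spline fitted to the values $g(t_k)$.

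**Lemma 2.** *Let $h\le1$, and let $hT$ exceed a sufficiently large constant depending on $q$. Then:*

*(i) $\|Sy\|_\infty+h\|(Sy)'\|_\infty\le C\max_k|y_k|$;*

*(ii) $\sum_kw_k(x)^2\le C/(Th)$ for all $x$;*

*(iii) if $g$ is even and $2\pi$-periodic, $g^{(\gamma)}$ is $\alpha$-Hölder with constant $M$, and $\beta=\gamma+\alpha\le2q$, then $\|Sg-g\|_\infty\le CMh^\beta$.*

*Proof.* Let $K$ have Fourier transform $(1+\xi^{2q})^{-1}$, and put $K_h=h^{-1}K(\cdot/h)$. Convolution with $K_h$ inverts the operator $u\mapsto u+(-1)^qh^{2q}u^{(2q)}$.

The function $K$ is continuous. By the residue theorem, it is a finite sum of decaying exponentials on each half-line. Hence $K$ and $K'$ have bounded variation and are bounded by $Ce^{-c|x|}$. Since the transform is $1+O(\xi^{2q})$ at zero, $\int K=1$ and $\int x^lK(x)\,dx=0$ for $1\le l<2q$.

Put $\|u\|_h=\|u\|_\infty+h\|u'\|_\infty$. We claim that, for a periodic Lipschitz function $u$ and a periodic measure $\mu$,

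$$
u\,\nu+(-1)^qh^{2q}u^{(2q)}=\mu\quad\Longrightarrow\quad\|u\|_h\le C\sup_x\frac1h\int_{\mathbb R}e^{-c|x-t|/h}\,|\mu|(dt). \tag{A.2}
$$

Indeed, convolving the equation with $K_h$ gives

$$
u=K_h*\mu+K_h*(u\,dt-u\,\nu).
$$

For an integrable function $\phi$, the Riemann sum error $|\int\phi\,dt-\int\phi\,d\nu|$ is at most $\tau$ times the total variation of $\phi$. Both $K_h(x-\cdot)u$ and $hK_h'(x-\cdot)u$ have total variation at most $C\|u\|_h/h$. Therefore

$$
\|u\|_h\le\|K_h*\mu\|_h+C(\tau/h)\|u\|_h .
$$

For large $hT$ the last term is at most $\|u\|_h/2$. The decay of $K$ and $K'$ now gives (A.2).

Apply (A.2) to (A.1). Since $\tau\le h\le1$, its right-hand side is bounded both by $C\max_k|y_k|$ and by $C(Th)^{-1}\sum_k|y_k|$. The first bound is (i). The two bounds imply $\sum_k|w_k(x)|\le C$ and $\max_k|w_k(x)|\le C/(Th)$, which gives (ii).

For (iii), put $v=K_h*g$. Since $\gamma<2q$, Taylor's formula and the vanishing moments give $\|g-v\|_\infty\le CMh^\beta$. Also $(-1)^qh^{2q}v^{(2q)}=g-v$. By (A.1), $u=Sg-v$ therefore satisfies the equation in (A.2) with $\mu=(g-v)(\nu-dt)$. Hence $\|Sg-v\|_\infty\le C\|g-v\|_\infty$, and (iii) follows. ∎

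### A.3 Proof of Theorem 1

Put $r=\lceil\log p\rceil$ and $m=\min_km_k$. Then $m\ge np/(2T)\ge p^{1-\upsilon}/2$, so $4\le r\le m/4$. For a random variable $\zeta$, write $\|\zeta\|_{(r)}=(E|\zeta|^r)^{1/r}$. For any collection of at most $2p$ random variables,

$$
\big\|\max_l|\zeta_l|\big\|_{(r)}\le(2p)^{1/r}\max_l\|\zeta_l\|_{(r)}\le C\max_l\|\zeta_l\|_{(r)}. \tag{A.3}
$$

The following two lemmas are proved in Appendix B.

**Lemma 3.** *Uniformly in $k$, $EZ_k=\log f(\omega_k)+O(T^{-\beta}+p^{-1}\log p)$.*

**Lemma 4.** *For every $k$ and every $w\in\mathbb R^T$,*

$$
\big\|e^{|Z_k|}\big\|_{(r)}\le C,\qquad\Big\|\sum_{k=1}^Tw_k(Z_k-EZ_k)\Big\|_{(r)}\le C(r/m)^{1/2}|w| .
$$

#### A.3.1 An upper bound on the logarithmic error

Put $g=\log f$, $\eta=\|SZ-g\|_\infty$, $\xi=Z-EZ$ and $z=(g(\omega_k))_{k=1}^T$.

*Variance.* Every point is within $\tau$ of the grid, and $S\xi$ is even and periodic. Lemma 2(i) therefore gives

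$$
\|S\xi\|_\infty\le\max_k|S\xi(t_k)|+C(Th)^{-1}\max_k|\xi_k| .
$$

By Lemma 2(ii), each $S\xi(t_k)$ is a linear form in $\xi$ whose coefficient vector has norm at most $C(Th)^{-1/2}$. The same is true of each $(Th)^{-1}\xi_k$. By Lemma 4 and (A.3),

$$
\big\|\,\|S\xi\|_\infty\big\|_{(r)}\le C\Big(\frac r{mTh}\Big)^{1/2}\le C\mathcal R^{1/2}.
$$

*Bias.* We have $T^{-\beta}\le h^\beta$. Also, (3) and $n=O(p)$ give $\mathcal R^{1/2}\ge cp^{-2\beta/(2\beta+1)}\ge cp^{-1}\log p$. Lemmas 3 and 2(i) thus yield $\|S(EZ-z)\|_\infty\le C\mathcal R^{1/2}$. Together with the variance bound, this gives

$$
\big\|\,\|SZ-Sz\|_\infty\big\|_{(r)}\le C\mathcal R^{1/2}. \tag{A.4}
$$

By Lemma 2(i) and (iii),

$$
\|Sz-g\|_\infty\le C\max_k|g(\omega_k)-g(t_k)|+Ch^\beta .
$$

The maximum vanishes for the centred design. For the original design,

$$
\omega_k-t_k=(\pi/2-t_k)/T, \tag{A.5}
$$

so the maximum is at most $CT^{-\min\{1,\beta\}}\le C(T^{-1}+h^\beta)$. Since $r\ge4$, we conclude that

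$$
(E\eta^4)^{1/2}\le
\begin{cases}
C(\mathcal R+T^{-2})&\text{for the original design},\\
C\mathcal R&\text{for the centred design}.
\end{cases} \tag{A.6}
$$

#### A.3.2 Upper bounds for the spectral density and the matrices

By Lemma 2(i), $\eta\le C+C_1\max_k|Z_k|$. Once $r\ge4C_1$, Lemma 4 and (A.3) give

$$
Ee^{4\eta}\le C\big\|\max_ke^{|Z_k|}\big\|_{(r)}^{4C_1}\le C .
$$

The ratio $\hat f/f$ and its reciprocal lie in $[e^{-\eta},e^\eta]$. By (1), $e^{-\eta}\Sigma\preceq\widehat\Sigma\preceq e^\eta\Sigma$, and hence $e^{-\eta}\Sigma^{-1}\preceq\widehat\Sigma^{-1}\preceq e^\eta\Sigma^{-1}$. Also by (1),

$$
\|\widehat\Sigma-\Sigma\|\le\|\hat f-f\|_\infty,\qquad\|\widehat\Omega-\Sigma(1/f)\|\le\|1/\hat f-1/f\|_\infty .
$$

All four losses are therefore at most $\max\{M_0,\delta^{-1}\}(e^\eta-1)\le C\eta e^\eta$. By the Cauchy–Schwarz inequality,

$$
EL^2\le C(E\eta^4)^{1/2}(Ee^{4\eta})^{1/2}\le C(E\eta^4)^{1/2},
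$$

and (A.6) gives the risk bounds.

#### A.3.3 Optimal bandwidth

Let $b=\min\{1,\beta\}$. The stated bandwidth tends to zero and balances the two terms of $\mathcal R$. Since $n=O(p^b)$, it satisfies $h\ge cp^{-(1+b)/(1+2b)}$. As $(1+b)/(1+2b)\le1-b/3<\upsilon$, it follows that $hT\to\infty$. ∎

### A.4 Proof of Proposition 1

Put $\lambda=(\delta+M_0)/2$. Fix $\epsilon>0$ so small that both densities below belong to $\mathcal F_\beta$.

(i) Take $f(x)=\lambda|1-\epsilon e^{\mathrm ix}|^{-2}$, the spectral density of a first-order autoregression. Factorizing the Gaussian likelihood gives

$$
\lambda\,y^\top\Sigma^{-1}y=(1-\epsilon^2)y_1^2+\sum_{l=2}^p(y_l-\epsilon y_{l-1})^2 .
$$

The first two diagonal entries of $\Sigma^{-1}$ are thus $1/\lambda$ and $(1+\epsilon^2)/\lambda$. A matrix with constant diagonal misses one of them by at least $\epsilon^2/(2\lambda)$.

(ii) Take $f(x)=\lambda+\epsilon\cos2x$ and $g=\log f$. Let $\varphi$ be the even, periodic, Lipschitz function that equals $(\pi/2-x)g'(x)$ on $[0,\pi]$. By (A.5),

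$$
z_k=g(t_k)+T^{-1}\varphi(t_k)+O(T^{-2}).
$$

Apply Lemma 2(i) to the remainder, and Lemma 2(iii) to $g$ and, with smoothness $1$, to $\varphi$. This gives

$$
\|Sz-g-\varphi/T\|_\infty=O(h^\beta+h/T+T^{-2})=o(1/T).
$$

By (A.4) and $T^2\mathcal R\to0$, we get $T(\log\hat f-g)\to\varphi$ uniformly in probability. Hence $T(\hat f-f)\to f\varphi$ in the same sense, and

$$
T(\widehat\Sigma-\Sigma)_{11}\ \longrightarrow\ \frac1\pi\int_0^\pi(\pi/2-x)f'(x)\,dx=-\epsilon
$$

in probability. Fatou's lemma yields $\liminf T^2E\|\widehat\Sigma-\Sigma\|^2\ge\epsilon^2$. ∎

## B Proofs of Auxiliary Lemmas for Theorem 1

Let $X_k\in\mathbb R^{m_k}$ collect the variables $D_j^\top Y_i$ with $i\le n$ and $j\in J_k$, and let $B_k$ be its covariance matrix. For a unit vector $u=(u_{ij})\in\mathbb R^{m_k}$, put

$$
v_i=\sum_{j\in J_k}u_{ij}D_j,\qquad\rho_u=\sum_{i=1}^nP_{v_i}.
$$

By (1) and the orthogonality of $D$, $\rho_u$ is a probability density on $[0,\pi]$, and

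$$
u^\top B_ku=\sum_iv_i^\top\Sigma v_i=\int f\rho_u\in[\delta,M_0].
$$

Write the standard Gaussian vector $B_k^{-1/2}X_k$ as $V_k^{1/2}U$, where $V_k\sim\chi^2_{m_k}$ and $U$ is uniform on the unit sphere. Then

$$
Q_k=|X_k|^2=V_k\int f\rho_U,\qquad\text{so that}\qquad\delta V_k\le Q_k\le M_0V_k. \tag{B.1}
$$

*Proof of Lemma 3.* Since $\kappa_k=E\log V_k$, (B.1) gives $EZ_k=E\log\int f\rho_U$. For each $x$, $\rho_u(x)$ is a quadratic form in $u$, and $E(UU^\top)$ is $m_k^{-1}$ times the identity. Hence

$$
E\rho_U=\bar\rho:=\frac1{|J_k|}\sum_{j\in J_k}P_{D_j}.
$$

Apply Jensen's inequality in $x$ for a lower bound, and in $U$ for an upper bound:

$$
\int(\log f)\,\bar\rho\ \le\ EZ_k\ \le\ \log\int f\bar\rho . \tag{B.2}
$$

Let $g$ be either $f$ or $\log f$. By Lemma 1, $\int g\bar\rho$ differs from the average of $g(\theta_j)$ over $j\in J_k$ by $O\{(p^{-1}\log p)^{\min\{1,\beta\}}\}$.

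These $\theta_j$ lie within $C/T$ of $\omega_k$, and their mean lies within $C/p$ of $\omega_k$. If $\beta\le1$, the average of $g(\theta_j)$ is therefore $g(\omega_k)+O(T^{-\beta})$. If $\beta>1$, a first-order Taylor expansion shows that it is $g(\omega_k)+O(T^{-\min\{2,\beta\}}+p^{-1})$. Since $T^{-2}\le C/p$ and $p^{-1}\log p\le C/T$, in both cases

$$
\int g\bar\rho=g(\omega_k)+O(T^{-\beta}+p^{-1}\log p).
$$

The logarithm is Lipschitz on $[\delta,M_0]$, so both ends of (B.2) have the asserted form. ∎

*Proof of Lemma 4.* Since $r\le m_k/4$,

$$
EV_k^r=\prod_{l=0}^{r-1}(m_k+2l)\le(2m_k)^r,\qquad EV_k^{-r}=\prod_{l=1}^r(m_k-2l)^{-1}\le(2/m_k)^r. \tag{B.3}
$$

By Jensen's inequality, $e^{\kappa_k}$ lies between $1/EV_k^{-1}=m_k-2$ and $EV_k=m_k$. So (B.1) gives $e^{|Z_k|}\le C(V_k/m_k+m_k/V_k)$, and the first claim follows from (B.3).

For the second claim, let $X=(X_1,\dots,X_T)$ and $F(X)=\sum_kw_k\log|X_k|^2$. The covariance matrix of $X$ has norm $\|\Sigma\|\le M_0$, and

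$$
|\nabla F(X)|^2=4\sum_kw_k^2/Q_k .
$$

Following Maurey and Pisier, take an independent copy $X'$ and put $X(t)=X\sin t+X'\cos t$. For each $t$, the pair $(X(t),\dot X(t))$ has the law of $(X,X')$. Almost surely, $X_k$ and $X_k'$ are linearly independent for every $k$. No block of $X(t)$ then vanishes, so $F$ is smooth along the path and

$$
F(X)-F(X')=\int_0^{\pi/2}\langle\nabla F(X(t)),\dot X(t)\rangle\,dt .
$$

The inequalities of Jensen and Minkowski give

$$
\|F(X)-EF(X)\|_{(r)}\le\|F(X)-F(X')\|_{(r)}\le\frac\pi2\,\|\langle\nabla F(X),X'\rangle\|_{(r)} .
$$

Given $X$, the last inner product is centred Gaussian with variance at most $M_0|\nabla F(X)|^2$. The $L_r$ norm of a standard Gaussian variable is at most $r^{1/2}$. Hence, by Minkowski's inequality, (B.1) and (B.3),

$$
\|\langle\nabla F(X),X'\rangle\|_{(r)}^2\le4M_0r\sum_kw_k^2\,\|Q_k^{-1}\|_{(r/2)}\le\frac{8M_0}{\delta}\,\frac rm\,|w|^2 .
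$$

Since $F(X)-EF(X)=\sum_kw_k(Z_k-EZ_k)$, this proves the second claim. ∎
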